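\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\inrad}{InRad}
\DeclareMathOperator{\minrad}{MinRad}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Hess}{Hess}

\title{Sharp Inscribed Radius Bounds for\\ Thin Manifolds with Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

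\begin{abstract}
Consider a complete Riemannian manifold whose sectional curvatures and boundary principal curvatures lie in $[-1,1]$. We prove that a point with $k+1$ shortest paths to the boundary is at distance at least $\frac12\log\frac{2k}{k+1}$ from it, and that these thresholds are optimal. This determines the thinness constants of Alexander and Bishop; the one they had placed between $0.108$ and $0.203$ equals $\log\sqrt{3/2}$. We then compute the infimum of the inscribed radius over all such metrics on any compact manifold with boundary of dimension $n\geq3$. It takes exactly $n$ values and is determined by the least branching of a simple spine. For the ball it is $\log\sqrt{3/2}$ in every dimension $n\geq3$.
\end{abstract}

\section{Introduction}

Lagunov proved that a Euclidean body whose boundary is connected and has principal curvatures in $[-1,1]$ contains a ball of radius $2/\sqrt3-1$ \cite{Lag}. Lagunov and Fet raised this to $\sqrt{3/2}-1$ under topological hypotheses, which hold for instance if the body is a three-dimensional ball \cite{LF}. Gromov initiated the study of the corresponding Riemannian question: when the curvatures of a manifold and of its boundary are bounded, which topology is compatible with a small inscribed radius \cite{Gro}?

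Alexander and Bishop answered this question qualitatively \cite{AB1,AB2,AB3}. They found a sequence of thresholds, independent of the dimension, below which the cut locus of the boundary branches at most twice, at most three times, and so on. Their first two thresholds are approximately $0.075$ and $0.108$. The optimal values were left open. The second one governs their structure theory of thin manifolds, and is recorded in \cite{AB3} as lying between $0.108$ and $0.203$. Later work of Yamaguchi and Zhang \cite{YZ} removes the upper bound on the sectional curvature, but concerns inscribed radii tending to zero.

In this note we find the optimal value of every threshold. We also prove a converse to the theory of Alexander and Bishop: the branching of a spine is the \emph{only} obstruction to being thin. Together these give the exact answer to Gromov's question for compact manifolds of dimension at least three.

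We first fix some terminology. Throughout, $M$ is a smooth connected manifold of dimension $n\geq2$ with nonempty boundary. A complete Riemannian metric on $M$ is \emph{normalized} if its sectional curvatures and the principal curvatures of $\partial M$ lie in $[-1,1]$. Its inscribed radius is $\inrad M=\sup_M d_{\partial M}$. For compact $M$, let $\minrad M$ be the infimum of $\inrad M$ over all normalized metrics. Set
\begin{equation}\label{ak}
a_k:=\frac12\log\frac{2k}{k+1},\qquad a_\infty:=\frac12\log2,
\end{equation}
so that $a_1=0$, $a_2=0.1438\ldots$, $a_3=0.2027\ldots$ and $a_\infty=0.3465\ldots$. Our first theorem is the following.

\begin{Theorem}[sharp branching thresholds]\label{T:main}
Let $M$ carry a normalized metric and let $p\in M$ satisfy $r:=d_{\partial M}(p)<a_\infty$. Any two distinct shortest paths from $p$ to $\partial M$ make an angle $\theta$ with
\begin{equation}\label{angle}
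\sin(\theta/2)\geq e^{-r}.
\end{equation}
Consequently, if $\inrad M<a_k$, no point has more than $k$ shortest paths to $\partial M$.

For $1\leq k\leq n$ and $\epsilon>0$ there is a compact normalized $n$-manifold with $\inrad M<a_k+\epsilon$ in which some point has at least $k+1$ shortest paths to $\partial M$.
\end{Theorem}

To state the converse, let $V_k:=\{(x_0,\dots,x_k)\in\R^{k+1}\colon\sum x_i=0\}$. It is divided into the \emph{chambers} $C_i:=\{x\colon x_i=\max_lx_l\}$. Let $\Pi_k$ be the set of points lying in at least two chambers. Thus $\Pi_1$ is a point, $\Pi_2$ is a tripod, and $\Pi_3$ is the cone over the edges of a tetrahedron.

\begin{Definition}[simple spines]\label{D:spine}
A nonempty compact subset $P$ of the interior of an $n$-manifold $N$ is a \emph{simple polyhedron} if each $p\in P$ is the origin of a smooth chart in which $(N,P)$ becomes $(V_k\times\R^{n-k},\Pi_k\times\R^{n-k})$ for some $1\leq k\leq n$. The number $k$ is the \emph{depth} of $p$, and the depth of $P$ is the largest depth of its points. We call $P$ a \emph{simple spine} of $M$ if its regular neighborhood (Section~\ref{ss:spines}) is diffeomorphic to $M$. The least depth of a simple spine of $M$ is denoted by $\depth M$.
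\end{Definition}

\begin{Theorem}[minimal inscribed radius]\label{T:main2}
Every compact $M$ of dimension $n\geq3$ has a simple spine, and
\[
\minrad M=a_{\depth M}.
\]
The infimum is never attained. Each of the values $a_1,\dots,a_n$ occurs in dimension $n$.
\end{Theorem}

In particular we obtain the sharp Riemannian form of the theorem of Lagunov and Fet.

\begin{Theorem}[balls]\label{T:main3}
Every normalized metric on a compact contractible manifold of dimension $n\geq3$ satisfies $\inrad M>\log\sqrt{3/2}$. For every $n\geq3$, the closed $n$-ball has $\minrad=\log\sqrt{3/2}$.
\end{Theorem}

\begin{Remark}[hypotheses and earlier work]\quad
\begin{enumerate}\itemsep=0pt
\item The upper curvature bounds enter the proof of \eqref{angle} only by excluding focal points of $\partial M$ at distances less than $\log2$.
\item The strategy of bounding the angles between shortest paths, and reading off the structure of the cut locus, is due to Lagunov, Fet, Alexander and Bishop. So is the homological obstruction used for Theorem~\ref{T:main3}, whose proof we include in Appendix~\ref{S:hom}. Our contributions are the sharp estimate of Section~\ref{S:lower} and the constructions of Sections~\ref{S:sharp} and~\ref{S:proofs}.
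\item Simple polyhedra have no free boundary. In the piecewise linear category they are classical; see Matveev \cite{Mat} and Martelli \cite{Mar}. We prove the smooth existence statements that we need.
\end{enumerate}
\end{Remark}

\subsection{Horoballs around a simplex}

The numbers \eqref{ak} come from the hyperbolic analog of Lagunov's configuration of tangent balls. Place $k+1$ pairwise tangent horoballs symmetrically around a point $o$ of the hyperbolic space $\Hy^k$. Each is at distance $a_k$ from $o$, and the shortest paths from $o$ to the horoballs give equality in~\eqref{angle}.

To prove \eqref{angle} we consider two normal geodesics with a common endpoint, and a quantity which in this model measures the gap between the two horoballs at their feet. It is monotone when the endpoint slides along either geodesic, and a minimum principle shows that the gap cannot be negative. To prove sharpness we must insert the model transversally to every stratum of a given spine, without letting the curvature drop appreciably below $-1$ in between. We do this one stratum at a time, keeping the metric asymptotically hyperbolic at each step.

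\section{Preliminaries}

\subsection{Normal segments}

Let $M$ be normalized, with inward unit normal $\nu$. For convenience we extend it to a slightly larger Riemannian manifold without boundary; no curvature bound is used outside $M$. A \emph{normal segment} is a geodesic $\gamma(t)=\exp_x(t\nu)$, $0\leq t\leq a$, with $x\in\partial M$, which is contained in $M$. It need not be minimizing and it may touch $\partial M$ again. We allow the trivial segment $a=0$, whose velocity is $\nu$. Shortest paths from $\partial M$ to a point are normal segments that meet $\partial M$ only at their feet.

Along a normal segment the shape operators of the parallel hypersurfaces solve $S'+S^2+R=0$, with $-1\leq R\leq1$ and $-1\leq S(0)\leq1$. Riccati comparison \cite{EH} gives $-\tan(t+\pi/4)\leq S(t)\leq1$ for $t<\pi/4$. Since $\log2<\pi/4$, we have the following.

\begin{Lemma}[Hessian comparison]\label{L:hess}
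Let $\gamma$ be a normal segment of length $a<\log2$. The map $(x,t)\mapsto\exp_x(t\nu)$ is a local diffeomorphism at $(\gamma(0),a)$. The $t$-component $f$ of its local inverse has unit gradient, and at $\gamma(a)$ it satisfies $\nabla f=\gamma'(a)$ and $\Hess f\leq g-df^2$. Equivalently, $\Hess e^f\leq e^fg$ there.
\end{Lemma}

We call $f$ the \emph{distance branch} of $\gamma$.

\subsection{Simple polyhedra}\label{ss:spines}

Let $P\subset N$ be a simple polyhedron. Its points of depth $k$ form a submanifold $P_k$ of codimension $k$, and the components of $P_1$ are its \emph{sheets}. Cutting $N$ along $P$ gives a manifold with corners $\widehat N$, modelled on $C_i\times\R^{n-k}$, and a map $\pi\colon\widehat N\to N$ that restricts to a $(k+1)$-fold covering over $P_k$. A continuous vector field on $\widehat N$ is \emph{outward} if along $\pi^{-1}(P)$ it points strictly out across every face.

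Choose a function $h$ on a compact neighborhood of $\pi^{-1}(P)$ which is locally a positive smooth multiple of the product of the defining functions of the faces. Local choices can be patched by weighted geometric means. For any outward field $X$,
\begin{equation}\label{logh}
X(\log h)\to-\infty\qquad\text{uniformly as }h\to0.
\end{equation}
Hence for small $c>0$ the set $\pi(\{h\leq c\})$ is a compact smooth domain, the \emph{regular neighborhood} of $P$. The closure of its complement is the \emph{exterior} of $P$. The flow of a smooth outward field identifies the boundary of the regular neighborhood with $\pi^{-1}(P)$, and the neighborhood itself with the mapping cylinder of $\pi^{-1}(P)\to P$.

\begin{Lemma}[recognizing regular neighborhoods]\label{L:reg}
Let $\Omega\subset N$ be a compact smooth domain with $P$ in its interior. Suppose that $X$ is an outward field on $\pi^{-1}(\Omega)$ which points strictly into $\Omega$ along $\partial\Omega$, and that $Xf>0$ for some $f\in C^1(\Omega\setminus P)$. Then $\Omega$ is isotopic to the regular neighborhood of $P$.
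\end{Lemma}

\begin{proof}
By \eqref{logh}, for small $c$ the field $X$ leaves the compact set $\Omega\setminus\{h<c\}$ transversally through $\{h=c\}$. It enters through $\partial\Omega$, and $Xf$ has a positive lower bound on this set. These properties survive smoothing $X$, so the set is a collar of $\partial\Omega$.
\end{proof}

In particular the choices of $h$ and $c$ do not matter. Next, the covering $\pi^{-1}(P_k)\to P_k$ and the action of the symmetric group on $V_k$ define a flat vector bundle over $P_k$ with fiber $V_k$.

\begin{Lemma}[adapted tubes]\label{L:tube}
A neighborhood of the zero section of this bundle embeds as a tubular neighborhood of $P_k$ in which $P$ corresponds to $\Pi_k$ in each fiber. Such an embedding, if given over an open set $O\subset P_k$, can be retained near any compact subset of $O$.
\end{Lemma}

\begin{proof}
We construct the inverse map. Choose a smooth retraction onto $P_k$ for its base component. For the fiber component, average the $V_k$-components of the charts of Definition~\ref{D:spine} with a partition of unity. The chambers are convex, so the average still maps each local chamber into the corresponding $C_i$, and interior to interior. A linear automorphism of $V_k$ preserving each $C_i$ is a positive multiple of the identity. Therefore the normal derivatives being averaged are positive multiples of each other, and the average is invertible. For the last assertion use the given retraction and fiber component near the compact set.
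\end{proof}

\subsection{Hyperbolic extensions}\label{ss:ext}

Write $\jb x:=\sqrt{1+|x|^2}$. We identify a $k$-dimensional Euclidean space, such as $V_k$, with $\Hy^k$ by means of the hyperboloid $x\mapsto(\jb x,x)$. The \emph{hyperbolic extension} of a Riemannian manifold $B$ is the warped product
\[
\mathcal E_k(B):=\big(\Hy^k\times B,\ g_{\Hy^k}+\jb x^2g_B\big).
\]
The name is Ontaneda's, who used these metrics along the strata of a cube complex to construct negatively curved manifolds \cite{Ont}. We need four elementary facts. The first two follow from the warped product formulas \cite{BO}, since $\Hess\jb x=\jb xg$ and $|\nabla\jb x|^2=\jb x^2-1$.

\begin{enumerate}\itemsep=0pt
\item[(E1)] Each sectional curvature of $\mathcal E_k(B)$ is $-1$ or has the form $-1+\tau(1+\sec_B)$ with $\tau\in[0,1]$. Thus the bounds $-1-\epsilon\leq\sec\leq1$ pass from $B$ to $\mathcal E_k(B)$.

\item[(E2)] If $f$ is a function on $\Hy^k$, its Hessian on $\mathcal E_k(B)$ is the direct sum of its Hessian on $\Hy^k$ and $g(\nabla f,\nabla\log\jb x)$ times the metric in the $B$-directions. Thus the pair of bounds $|\nabla f|\leq1$ and $-g\leq\Hess f\leq g$ persists.

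\item[(E3)] The map $x\mapsto(1,x)/\jb x$ identifies $\Hy^k$ with the interior of the closed hemisphere $\Sp^k_+$. The metric of $\mathcal E_k(B)$ becomes $\rho^{-2}(g_{\Sp^k}+g_B)$ with $\rho=1/\jb x$, and $|d\rho|=1$ on the boundary in the product metric.

\item[(E4)] For an orthogonal splitting $\R^j=\R^k\oplus\R^{j-k}$, the substitution $x=z+\jb zw$ gives $\jb x=\jb z\jb w$ and an isometry $\mathcal E_j(B)=\mathcal E_k(\mathcal E_{j-k}(B))$. It extends to a diffeomorphism from $\Sp^k_+\times\Hy^{j-k}$ onto the complement in $\Sp^j_+$ of the ideal boundary of $\Hy^{j-k}$. The image of $\Sp_+^k\times\{w\}$ has spherical diameter $O(1/\jb w)$.
\end{enumerate}

\section{Proof of the lower bounds}\label{S:lower}

A \emph{hinge} is a pair of distinct normal segments $\gamma_1\colon[0,a]\to M$ and $\gamma_2\colon[0,b]\to M$ with a common endpoint $p$. Its \emph{length} is $a+b$, and its angle $\theta$ is the angle between $\gamma_1'(a)$ and $\gamma_2'(b)$. Put
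\[
Q:=e^{a+b}\sin^2(\theta/2).
\]
For two horoballs in hyperbolic space, $\log Q$ is the signed distance between them.

\begin{Lemma}[hinge inequality]\label{L:hinge}
In a normalized manifold, every hinge of length less than $\log2$ has $Q\geq1$. If $M$ is compact, then $Q>1$.
\end{Lemma}

\begin{proof}
Suppose a hinge with endpoint $p_0$, length $L<\log2$ and $Q=Q_0$ violates the claim. Set $q:=\max\{Q_0,e^L/2\}\leq1$ and $c:=1-q\in[0,1)$. Then either $c>0$ or $M$ is compact. Among hinges with $Q\leq q$ we minimize
\[
E:=a+b+c\,d(p,p_0).
\]
The endpoints of those with $E\leq L$ stay in a compact set, and limits of normal segments are normal segments. The two segments of a hinge cannot have the same limit, because the normal exponential map is locally injective by Lemma~\ref{L:hess}. So there is a minimizer, and its length is at most $L$. We label it so that $a\geq b$. Then $a>0$.

\smallskip
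1. \emph{The boundary is not in the way.} Suppose one of the two segments is tangent to $\partial M$ at a parameter $t>0$. Its restriction to $[0,t]$ and the trivial segment at the point of tangency form a new hinge. This has angle $\pi/2$, so $Q=e^t/2\leq q$. Its endpoint is within distance $a+b-t$ of $p$. Its value of $E$ is therefore smaller by at least $(1-c)(a+b-t)$, which forces $t=a+b$. It follows that neither segment meets $\partial M$ at an interior parameter, and that if $b>0$ and $p\in\partial M$, then $\gamma_2$ arrives transversally.

Let $p_s:=\gamma_1(a-s)$, which is an interior point for small $s>0$. Let $f$ be the distance branch of $\gamma_2$. By Lemma~\ref{L:hess} there is a normal geodesic of length $f(p_s)$ ending at $p_s$, which depends smoothly on $s$ and equals $\gamma_2$ for $s=0$. For small $s$ it lies in $M$. If $b=0$, this is because it is the shortest path from $\partial M$ to $p_s$. If $b>0$, it is because $\gamma_2$ meets $\partial M$ only at its ends, and there transversally. Together with $\gamma_1|_{[0,a-s]}$ we get a hinge for each small $s\geq0$. Denote its angle by $\theta_s$.

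\smallskip
2. \emph{Sliding.} The function $u(s):=e^{f(p_s)}$ satisfies $u'=-u\cos\theta_s$, and $u''\leq u$ by Lemma~\ref{L:hess}. Hence
\[
Q(s)=\tfrac12e^{a-s}(u+u'),\qquad Q'(s)=\tfrac12e^{a-s}(u''-u)\leq0.
\]
So the new hinges have $Q\leq q$. Since $a+b>0$ we have $\sin^2(\theta/2)<q$, that is, $1+\cos\theta>2c$. Therefore
\[
E(s)\leq E(0)-(1+\cos\theta-c)s+o(s)<E(0)
\]
for small $s>0$. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem~\ref{T:main}]
Lemma~\ref{L:hinge} with $a=b=r$ is \eqref{angle}. If $\xi_0,\dots,\xi_k$ are the directions of distinct shortest paths from $p$, then
\[
0\leq\Big|\sum\xi_i\Big|^2\leq(k+1)+k(k+1)\big(1-2e^{-2r}\big).
\]
This gives $r\geq a_k$, with strict inequality when $M$ is compact.
\end{proof}

The sharpness assertion of Theorem~\ref{T:main} is proved at the end of Section~\ref{S:proofs}.

\begin{Corollary}[the cut locus is a simple spine]\label{C:cut}
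Let $M$ be compact and normalized, with $\inrad M<a_\infty$. The set $P$ of points with more than one shortest path to $\partial M$ is a simple spine of $M$. A point of depth $k$ has exactly $k+1$ shortest paths, and their length exceeds $a_k$.
\end{Corollary}

\begin{proof}
The set $P$ avoids a neighborhood of $\partial M$. At an interior point $p$, the terminal velocities $\xi_0,\dots,\xi_k$ of the shortest paths from $\partial M$ are pairwise obtuse by \eqref{angle}; in particular they are finite in number. They are affinely independent. Otherwise some vector $v$ would be a convex combination of each of two disjoint subfamilies, giving $v\cdot v<0$.

Let $f_0,\dots,f_k$ be the corresponding distance branches. By compactness $d_{\partial M}=\min f_i$ near $p$, and the shortest paths correspond to the indices attaining the minimum. The functions $x_i=\frac1{k+1}\sum_lf_l-f_i$ define a submersion to $V_k$ under which $P$ is the preimage of $\Pi_k$. So $P$ is closed, and it contains the maximum points of $d_{\partial M}$. Thus it is a simple polyhedron.

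The field $X=\nabla d_{\partial M}$ equals $\nabla f_i$ on the $i$-th local chamber. It is outward because $X(f_l-f_i)=\xi_i\cdot\xi_l-1<0$. Lemma~\ref{L:reg} now shows that $P$ is a spine.
\end{proof}

\section{Sharpness}\label{S:sharp}

In this section we prove the following.

\begin{Proposition}[thin metrics]\label{P:thin}
If a compact manifold $M$ has a simple spine of depth $m$, then $\minrad M\leq a_m$.
\end{Proposition}

\subsection{The model functions}

We round off each chamber of $\Hy^k=V_k$ by taking the union of the horoballs it contains. Analytically, let
\[
\ell_{il}(x):=\frac{x_i-x_l}{\sqrt2},\qquad Y_i:=\{y\in V_k\colon\ell_{il}(y)\geq1\text{ for all }l\neq i\},
\]
and define
\begin{equation}\label{fi}
f_i(x):=\log\min_{y\in Y_i}\big(\jb x|y|-x\cdot y\big).
\end{equation}
Let $\varphi_k$ be the function equal to $f_i$ on $C_i$. By symmetry it is well defined, continuous, and invariant under permutations of the coordinates.

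\begin{Lemma}[rounded chambers]\label{L:model}
The following hold in the hyperbolic metric.
\begin{enumerate}\itemsep=0pt
\item[\rm(i)] The function $f_i$ is $C^{1,1}$, with $|\nabla f_i|=1$ and $-g\leq\Hess f_i\leq g$ almost everywhere.
\item[\rm(ii)] On $\partial C_i$ we have $f_i\geq0$, and $\nabla f_i$ points strictly out across every face.
\item[\rm(iii)] On $C_i$ we have $f_i\leq a_k$.
\item[\rm(iv)] We have $f_i(x)\to-\infty$ as $x$ tends to an ideal point in an interior direction of $C_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The expression minimized in \eqref{fi} is coercive, convex and positively homogeneous in $y$. Two minimizers give equality in the triangle inequality, so they are proportional, and hence equal. For fixed $y$ the logarithm of the expression is a Busemann function $\beta$, with $|\nabla\beta|=1$ and $\Hess\beta=g-d\beta^2$. By uniqueness of the minimizer $f_i$ is $C^1$ with unit gradient, and $\Hess f_i\leq g$ in the barrier sense.

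Follow an integral curve of $\nabla f_i$ from $x$ for time $T$, reaching a point $x_T$. Since $f_i$ is $1$-Lipschitz, $d(x,x_T)=T$, and $f_i(x_T)-d(\cdot,x_T)$ touches $f_i$ from below at $x$. Thus $\Hess f_i\geq-(\coth T)g$ in the barrier sense for every $T$. The two bounds give (i).

(ii) Suppose $\ell_{il}(x)=0$. Let $y$ be the minimizer and $y'$ its projection to $\ker\ell_{il}$. By the Cauchy--Schwarz inequality,
\[
\jb x|y|\geq\ell_{il}(y)+|x||y'|\geq1+x\cdot y.
\]
So $f_i(x)\geq0$. The derivative of $e^{f_i}$ along the inward unit normal of this face is $-\ell_{il}(y)<0$.

(iii) The apex $y^*$ of $Y_i$, where all $\ell_{il}$ equal $1$, has $|y^*|^2=2k/(k+1)$. For $x\in C_i$ put
\[
y:=y^*+\Big(|y^*|+\frac{x\cdot y^*}{1+\jb x}\Big)x.
\]
The coefficient of $x$ is positive, so $y\in Y_i$. Expanding the square gives $|y|=\jb x|y^*|+x\cdot y^*$, and then $\jb x|y|-x\cdot y=|y^*|=e^{a_k}$.

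(iv) Near such an ideal point, $y=Ax/|x|$ belongs to $Y_i$ for a fixed large $A$. It gives the value $A(\jb x-|x|)\to0$.
\end{proof}

The models of different dimensions fit together exactly. Let $1\leq k<j$. Embed $V_k$ in $V_j$ as the vectors supported on the indices $0,\dots,k$, and write $x=z+\jb zw$ with $z\in V_k$ and $w\perp V_k$, as in (E4).

\begin{Lemma}[compatibility]\label{L:compat}
Fix $w$ with $\ell_{il}(w)\geq2$ whenever $i\leq k<l$. Then $x$ lies in exactly those chambers $C_i$, $i\leq k$, in which $z$ lies, and $\varphi_j(x)=\varphi_k(z)$.
\end{Lemma}

\begin{proof}
For $i,i'\leq k<l$ we have $\ell_{ii'}(x)=\ell_{ii'}(z)$ and $\ell_{il}(x)\geq2\jb z-|z|>0$. This proves the first claim. Now write $y\in Y_i\subset V_j$ as $y=\eta+v$ with $\eta\in V_k$ and $v\perp V_k$. Then $\eta$ lies in the set $Y_i$ of $V_k$, and
\[
\jb x|y|-x\cdot y=\jb z\big(\jb w|y|-w\cdot v\big)-z\cdot\eta\geq\jb z|\eta|-z\cdot\eta
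\]
by Cauchy--Schwarz. Conversely, given such an $\eta$, equality holds for $v=|\eta|w$. The resulting $y$ is admissible, because $\ell_{il}(y)\geq2|\eta|-|\eta|\geq1$ for $l>k$.
\end{proof}

\subsection{Capping an asymptotically hyperbolic end}

\begin{Lemma}[capping]\label{L:cap}
Let $\rho$ be a smooth function on a Riemannian manifold $(B,\bar g)$. Suppose that $\{\rho\leq t_0\}$ is compact for some $t_0>0$, and that $|d\rho|=1$ on $\{\rho=0\}$, which may be empty. Given $\epsilon>0$, for all small $t>0$ there is a smooth metric on $B$ which equals $\rho^{-2}\bar g$ on $\{\rho\geq t\}$ and has $-1-\epsilon\leq\sec\leq1$ on $\{\rho\leq t\}$.
\end{Lemma}

\begin{proof}
Consider the $C^1$ function equal to $\frac14$ for $s\leq0$, to $\frac14+s^2$ on $[0,\frac12]$, and to $s$ for $s\geq\frac12$. Mollifying it with a narrow even kernel gives a smooth positive function $\sigma$, constant for $s\leq-1$ and equal to $s$ for $s\geq1$, with
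\[
0\leq\sigma'\leq1,\qquad\sigma''\geq0,\qquad\sigma\sigma''-(\sigma')^2\leq\tfrac34.
\]
Set $u:=t\sigma(\rho/t)$. If $e_1,e_2$ are $\bar g$-orthonormal, the curvature of $u^{-2}\bar g$ on their span is
\[
u^2\,\overline{\sec}(e_1,e_2)+u\sum_{i=1}^2\overline{\Hess}\,u(e_i,e_i)-|du|^2.
\]
On $\{\rho\leq t\}$ this equals $\tau\sigma\sigma''-(\sigma')^2+O(t)$ for some $\tau\in[0,1]$. So it lies within $O(t)$ of $[-1,\frac34]$.
\end{proof}

\subsection{Proof of Proposition \ref{P:thin}}

Let $P\subset N$ be the spine, and fix $\epsilon>0$. Let $U$ be a compact smooth domain in the interior of $N$. A \emph{model structure} on $U$ consists of a metric $g$ and a continuous function $f$ on its interior $U^\circ$, with the following property. Every point of $U$, including those of $\partial U$, has a neighborhood in $U$ that is diffeomorphic to an open subset of $\Sp^j_+\times B$, where $1\leq j\leq m$ and $-1-\epsilon\leq\sec_B\leq1$, in such a way that
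\begin{itemize}\itemsep=0pt
\item $g$ becomes the metric of $\mathcal E_j(B)$, as in (E3), and $f$ becomes $\varphi_j$;
\item each stratum of $P$ becomes the stratum of the same depth of $\Pi_j\times B$, extended radially to the ideal boundary.
\end{itemize}

1. \emph{Induction over the strata.} We show, by downward induction on $k$, that there is a model structure on a domain $U$ whose interior contains all points of $P$ of depth greater than $k$. For $k=m$ take $U=\varnothing$. Suppose $U$ is given for some $k\geq1$.

The stratum $P_k$ is transverse to $\partial U$, and $W:=P_k\setminus U^\circ$ is a compact manifold with boundary $Z:=P_k\cap\partial U$. In a model chart, a point of $Z$ is an ideal point of a stratum of depth $k<j$. After permuting coordinates, the nearby points $w$ of that stratum satisfy the hypothesis of Lemma~\ref{L:compat}. By that lemma and (E4), the structure is therefore locally the hyperbolic extension $\mathcal E_k$ of $P_k$, with $P$ and $f$ given in each fiber by $\Pi_k$ and $\varphi_k$.

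These local descriptions agree up to locally constant permutations of the coordinates. Indeed, they are determined by the normal exponential map of $P_k$ and the local chambers. The compactified fibers shrink to points on approaching $Z$. So over a sufficiently short open collar $A\subset P_k\cap U^\circ$ of $Z$ they form an embedded $\Sp^k_+$-bundle, whose union with $Z$ is a neighborhood of $Z$ in $U$. Call this embedding $e$. We identify $\Sp^k_+$ with the closed unit ball of $V_k$ by stereographic projection.

Choose a smooth function $\rho$ on $A\cup W$ which is positive on $A$, negative on $W\setminus Z$, and equal to a collar coordinate on $A\cup Z$. By (E3) the induced metric on $A$ has the form $\rho^{-2}\bar g$, where $\bar g$ is smooth up to $Z$ and $|d\rho|_{\bar g}=1$ on $Z$. Extend $\bar g$ smoothly over $W$. For small $t$, Lemma~\ref{L:cap} and (E1) give a metric $g'$ on $A\cup W$ with $-1-\epsilon\leq\sec\leq1$ which agrees with the induced metric on $\{\rho\geq t\}$.

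Remove from $U$ the set $Z$ and the fibers over $\{0<\rho<2t\}$, and call the remaining compact set $U_0$. Let $T$ be the closed unit ball bundle over $\{\rho\leq3t\}$ of the flat bundle in Lemma~\ref{L:tube}. Give its open fibers the function $\varphi_k$ and, in flat trivializations, the hyperbolic extension of $g'$. Over $\{2t\leq\rho\leq3t\}$ this structure agrees under $e$ with that of $U_0$.

It remains to embed $T$ in $N$. Lemma~\ref{L:tube} gives an adapted tube $e'$ that agrees with $e$ near the zero section over $\{t\leq\rho\leq3t\}$. Let $\lambda$ be a smooth function of $\rho$ with values in $(0,1]$, equal to $1$ for $\rho\geq2t$ and to a small constant $\lambda_0$ for $\rho\leq3t/2$. Map $v\in T$ to $e(\lambda v)$ where $\rho\geq t$, and to $e'(\lambda_0v)$ where $\rho\leq3t/2$. If $\lambda_0$ is small, the two formulas agree on the overlap, and each is an embedding that respects the strata. Moreover the image over $\{\rho\leq t\}$ is then so close to $P_k\cap\{\rho\leq t\}$ that it misses both $U_0$ and the original fibers over $\{3t/2\leq\rho\leq3t\}$.

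Hence the union of $U_0$ with the image of $T$ is a compact smooth domain with a model structure. Its interior contains $P_k$. It also contains the deeper strata, which do not meet the removed fibers. This completes the induction.

\smallskip
2. \emph{The thin domain.} We now have a model structure with $P\subset U^\circ$. By (E1) its curvature lies in $[-1-\epsilon,1]$. Put
\[
\Omega:=\{x\in U^\circ\colon f(x)\geq-\epsilon\}.
\]
Since $\partial U$ misses $P$, Lemma~\ref{L:model}(iv) shows that $\Omega$ is compact. By the other parts of that lemma and (E2), we have $f\leq a_m$ everywhere and $f\geq0$ on $P$. Off $P$ the function $f$ is locally $C^{1,1}$, with $|\nabla f|=1$ and $-g\leq\Hess f\leq g$. Its gradient is an outward field.

Mollify $f$ in charts near the compact level set $\{f=-\epsilon\}$, and patch with a partition of unity. We obtain a function $\tilde f$ which equals $f$ near $P$ and near $\partial U$, and is as $C^1$-close to $f$ as we wish. Near $\{\tilde f=-\epsilon\}$ it is smooth, with $-(1+\epsilon)g\leq\Hess\tilde f\leq(1+\epsilon)g$. We may thus assume that the boundary of $\widetilde\Omega:=\{\tilde f\geq-\epsilon\}$ has principal curvatures of absolute value at most $1+2\epsilon$. Lemma~\ref{L:reg}, applied to $\nabla\tilde f$, shows that $\widetilde\Omega$ is diffeomorphic to $M$.

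An integral curve of $-\nabla\tilde f$ starting in $\widetilde\Omega\setminus P$ cannot reach $P$, since $\nabla\tilde f$ is outward. If the approximation is close enough, it therefore reaches $\partial\widetilde\Omega$ after length at most $a_m+2\epsilon$. So $\inrad\widetilde\Omega\leq a_m+2\epsilon$. The metric $(1+2\epsilon)^2g$ is normalized, and hence
\[
\minrad M\leq(1+2\epsilon)(a_m+2\epsilon).
\]
Letting $\epsilon\to0$ proves the proposition.\hfill$\square$

\section{Proof of Theorems \ref{T:main2} and \ref{T:main3}}\label{S:proofs}

\subsection{Filling a hole}

The next lemma plays the part of the arch construction for spines of $3$-manifolds, the prototype of which is Bing's house with two rooms; see \cite{Matbook}. The point here is that depth three suffices in every dimension.

\begin{Lemma}[filling a hole]\label{L:fill}
Let $M$ be compact with $n\geq3$, and let $M'$ be obtained by deleting the interior of a smooth closed ball in $M^\circ$. If $M'$ has a simple spine of depth $m$, then $M$ has one of depth at most $\max\{m,3\}$.
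\end{Lemma}

\begin{proof}
1. \emph{A finger move.} Let $P$ be a simple polyhedron. Let $\alpha$ be an embedded arc with interior in a sheet, which meets $P_2$ at its two endpoints, transversally within the sheet. At each endpoint there is a third local chamber, the one not adjacent to $\alpha$. We claim that $P$ can be changed near $\alpha$, without creating points of depth greater than two, so that its exterior acquires a $1$-handle joining these third chambers.

Choose coordinates $(s,v,t)\in\R\times\R^{n-2}\times\R$ near $\alpha$ in which $\alpha=[-1,1]\times\{0\}\times\{0\}$ and $P$ is the set where $\max\{t,-t,s^2-1\}$ is attained at least twice. After rescaling we may assume that they cover the box $|s|\leq3$, $|v|\leq1$, $|t|\leq11$. For $0\leq\tau\leq2$ replace $s^2-1$ by
\[
\psi_\tau(s,v):=s^2-1+\tau\chi_1(s)\chi_2(v).
\]
Here $\chi_1,\chi_2$ take values in $[0,1]$. The function $\chi_1$ equals $1$ on $[-2,2]$, is supported in $(-3,3)$, and has $|\chi_1'|<2$. The function $\chi_2$ is supported in $\{|v|<1\}$, and its only critical point in $\{\chi_2>0\}$ is a nondegenerate maximum $\chi_2(0)=1$. Then $s\,\partial_s\psi_\tau>0$ for $s\neq0$. For $\tau\neq1$, zero is a regular value of $\psi_\tau$, and the new polyhedron is simple.

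For $\tau=0$ and $\tau=2$, the exterior in the box is obtained by slightly shrinking and rounding the three chambers. The first two are $\{\pm t\geq\max(\psi_\tau,0)\}$. Their roundings are bounded by graphs over $(s,v)$, and change by an isotopy as $\tau$ varies. The third can be rounded to $\{\psi_\tau-\sqrt{t^2+c^2}\geq0\}$ with $c>0$ small. Its defining function has a critical zero only for $\tau=1+c$, at the origin. This critical point is nondegenerate and has exactly one positive direction, that of $s$. So the set acquires one $1$-handle along $\alpha$, which proves the claim.

\smallskip
2. \emph{Joining two sides of a sheet.} Regard the given spine $P$ as a subset of $M$, enlarged by an outer collar. Its exterior consists of the deleted ball and a collar for each component of $\partial M$. The strata of codimension at least two do not disconnect $M$. Hence some point of $P_1$ has the chamber $A$ of the ball on one side and a different component $B$ of the complement of $P$ on the other.

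Take coordinates $(w,t)\in\R^{n-1}\times\R$ there, with $A=\{t>0\}$ and $B=\{t<0\}$. Fix a unit vector $w_0\in\R^{n-1}$, and replace $P$ by the set where
\[
\max\big\{t,\ -t,\ 1-|w-w_0/2|^2,\ 1-|w+w_0/2|^2\big\}
\]
is attained at least twice. The gradients of the functions attaining the maximum are affinely independent, so this is a simple polyhedron, of depth three in the chart. It has two new convex chambers $C$ and $D$. Up to isotopy, its exterior is the old one together with two new balls.

Label the strata by their adjacent chambers. Since $n\geq3$, we can choose three disjoint arcs: one in the sheet $AB$ from $ABC$ to $ABD$, one in $AC$ from $ABC$ to $ACD$, and one in $CD$ from $ACD$ to $BCD$. Finger moves along them join $C$ to $D$, $B$ to $D$, and $A$ to $B$. The three balls corresponding to $A$, $C$ and $D$ are now attached to the exterior component in $B$ along a tree of $1$-handles, and an isotopy absorbs them into that component. The new regular neighborhood is therefore diffeomorphic to $M$.
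\end{proof}

\begin{Corollary}[existence of spines]\label{C:exist}
Every compact $M$ of dimension $n\geq3$ has a simple spine. The $n$-ball has one of depth at most three.
\end{Corollary}

\begin{proof}
The shell $\Sp^{n-1}\times[0,1]$ has a spine of depth one, so the second claim follows from Lemma~\ref{L:fill}.

For the first, view $M$ as a domain in a closed Riemannian manifold. Choose a finite set of interior points $p_1,\dots,p_J$, so dense that those of the functions $d_{\partial M},d_{p_1},\dots,d_{p_J}$ which attain their minimum $f$ at a point of $M$ are smooth there whenever $f>0$. Moving $p_i$ changes $d_{p_i}(x)$ to first order and leaves the other functions fixed. By parametric transversality, for generic $p_i$ the gradients of the minimizing functions are everywhere affinely independent.

As in Corollary~\ref{C:cut}, the set where the minimum is attained more than once is then a simple spine of $M\cap\{f\geq c\}$ for small $c>0$. This domain is diffeomorphic to $M$ with $J$ balls deleted. Now apply Lemma~\ref{L:fill} $J$ times.
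\end{proof}

\subsection{Conclusion of the proofs}

\begin{Lemma}[every depth occurs]\label{L:tori}
For $1\leq k\leq n$, let $M_k$ be the product of the torus $T^k$, with an open ball deleted, and the torus $T^{n-k}$. Then $\depth M_k=k$.
\end{Lemma}

\begin{proof}
The punctured torus $T^k$ has a simple spine, necessarily of depth at most $k$. It is a point for $k=1$, a theta graph for $k=2$, and is provided by Corollary~\ref{C:exist} for $k\geq3$. Taking the product with $T^{n-k}$ gives $\depth M_k\leq k$.

For the reverse inequality we use the Lusternik--Schnirelmann cup length argument. Let $P\subset M_k\subset T^n$ be a spine of depth $m$. Let $\alpha_1,\dots,\alpha_k\in H^1(T^n;\R)$ be pulled back from a basis of $H^1(T^k;\R)$. They vanish on the exterior of $P$, hence on $T^n\setminus P$ and on $T^n$ cut along $P$. As $\pi^{-1}(P_j)\to P_j$ is a finite covering, they vanish on $P_j$, and so on a tubular neighborhood of $P_j$.

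Thus $T^n$ is covered by $m+1$ open sets on each of which all the $\alpha_i$ vanish. Any product of $m+1$ of these classes is therefore zero. Since $\alpha_1\cup\dots\cup\alpha_k\neq0$, we get $m\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main2}]
A simple spine exists by Corollary~\ref{C:exist}, and Proposition~\ref{P:thin} gives $\minrad M\leq a_{\depth M}$. Conversely, every normalized metric has $\inrad M>a_{\depth M}$. This is clear if $\inrad M\geq a_\infty$, and follows from Corollary~\ref{C:cut} otherwise. All values $a_1,\dots,a_n$ occur by Lemma~\ref{L:tori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main3}]
A contractible manifold has depth at least three by Lemma~\ref{L:hom} below. The ball has depth at most three by Corollary~\ref{C:exist}. Now apply Theorem~\ref{T:main2}.
\end{proof}

\begin{proof}[Proof of sharpness in Theorem~\ref{T:main}]
By Lemma~\ref{L:tori} and Proposition~\ref{P:thin}, the manifold $M_k$ has a normalized metric with $\inrad M_k<\min\{a_k+\epsilon,a_\infty\}$. By Corollary~\ref{C:cut} its cut locus is a simple spine, which must have depth at least $k$. A point of maximal depth has at least $k+1$ shortest paths to the boundary.
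\end{proof}

\appendix

\section{Contractible manifolds have depth at least three}\label{S:hom}

The following obstruction goes back to Lagunov and Fet \cite{LF}. Alexander and Bishop \cite{AB2,AB3} analyze spines of depth two in much greater detail.

\begin{Lemma}[homological obstruction]\label{L:hom}
A compact contractible manifold $M$ of dimension $n\geq3$ has no simple spine of depth at most two.
\end{Lemma}

\begin{proof}
Suppose $P$ is such a spine. Let $s_1$ and $s_2$ be the numbers of its one-sided and two-sided sheets. For $j=1,2,3$, let $t_j$ be the number of components of $P_2$ whose preimage under $\pi$ has $j$ components.

By Poincar\'e--Lefschetz duality, $\pi^{-1}(P)\cong\partial M$ is connected and has $H_1(\partial M;\Z_2)=0$. So each component of the closed hypersurface $\pi^{-1}(P_2)$ separates it. Counting the complementary regions gives
\begin{equation}\label{count}
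s_1+2s_2=1+t_1+2t_2+3t_3.
\end{equation}

Since $P$ is contractible, the boundary map $H_{n-1}(P,P_2)\to H_{n-2}(P_2)$ is injective for any coefficients. With coefficients in $\Z_2$ this gives
\[
s_1+s_2\leq t_1+t_2+t_3.
\]
Now use $\Z_3$. The two-sided sheets are orientable, so they span a subspace of dimension $s_2$. Along a component of $P_2$ counted by $t_1$, the three local sheets are permuted transitively. Their edges thus form one connected triple cover of that component, and the corresponding coordinate of the boundary map vanishes. Hence
\[
s_2\leq t_2+t_3.
\]
The sum of the last two inequalities contradicts \eqref{count}.
\end{proof}

\end{document}
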